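\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dem}{\noindent\textbf{Proof:} }
\newcommand{\find}{\hfill$\blacksquare$\medskip}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}_k}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\cross}{\underline{A\#_{\omega}H}}

\begin{document}

\title[Partial crossed products are cleft]{Partial crossed products as cleft extensions by Hopf algebroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf 2020 Mathematics Subject Classification}: Primary 16T05; Secondary 16S40, 16S35.\\
{\bf Key words and phrases:} partial crossed products, Hopf algebroids, cleft extensions, normal basis.}

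\begin{abstract}
Batista, Mortari and Teixeira proved that certain crossed products by partial actions of a cocommutative Hopf algebra are cleft extensions by a Hopf algebroid $\HH$, itself a partial smash product. We give a short proof, valid for any commutative coefficient algebra $A$ and any stable base subalgebra $E$. The crossed product is identified with $A\otimes_E\HH$, so it inherits the comodule algebra axioms from $\HH$. The cleaving map is inverted by comparing a left inverse with a right inverse, without any calculation involving the cocycle identity.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Sweedler \cite{Swe}, Doi and Takeuchi \cite{DT}, and Blattner and Montgomery \cite{BM}, cleft extensions by a Hopf algebra are the same as crossed products with invertible cocycle. B\"ohm and Brzezi\'nski \cite{BB} carried this theory over to Hopf algebroids, and Han and Schauenburg \cite{HS} have recently treated Hopf algebroids without antipodes.

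A second generalization starts from the partial Hopf actions of Caenepeel and Janssen \cite{CJ}. For these, Alves, Batista, Dokuchaev and Paques \cite{ABDP} introduced crossed products and partially cleft extensions. Batista and Vercruysse \cite{BV} then found that the partial smash product of a commutative algebra by a cocommutative Hopf algebra $H$ is a Hopf algebroid. The two generalizations meet in the main theorem of Batista, Mortari and Teixeira \cite[Theorem 6.6]{BMT}, also reported in the survey \cite{D}. It concerns a commutative and cocommutative Hopf algebra $\widetilde A$ over the algebra $E(A)$ generated by the elements $h\cdot 1$. It states that every partial crossed product $\underline{\widetilde A\#_\omega H}$ is a comodule algebra over $\underline{E(A)\#H}$, has coinvariants $\widetilde A$, and is cleft in the sense of \cite{BB}. The proof in \cite{BMT}, the only one known to us, checks the axioms one at a time by direct calculation.

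The purpose of this note is to replace those calculations with two observations. First, the cocycle does not affect multiplication by coefficients, so the crossed product arises, as a bimodule, from the Hopf algebroid by extension of scalars. Extending the comultiplications gives coactions for which bilinearity, coassociativity and counitality are automatic, and multiplicativity takes one line. Second, the map $h\mapsto 1\#h$ has evident left and right inverses relative to suitable idempotents, and associativity forces them to agree. The resulting inverse also determines the coinvariants.

The ingredients have earlier sources. The first observation is an instance of the normal basis property of \cite{DT,BB}, which we establish directly and take as the starting point. Comparing one-sided inverses is a standard device, and the inverse it produces is the one in \cite{ABDP}, a partial version of the formula of \cite{BM}. The right coaction and the cleaving map agree with those of \cite{BMT}. The proof itself quotes only the two facts needed to state the theorem: the crossed product is an associative algebra, and the smash product is a Hopf algebroid.

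Section 2 recalls the definitions. Section 3 establishes the two observations, and Section 4 deduces the theorem. Section 5 contains closing comments. An appendix explains how the theorem applies to cocycles that are not normalized and to abstract partially cleft extensions.

\section{Mathematical preliminaries}

Algebras and subalgebras are unital, over a field $k$. Throughout, $A$ is a commutative algebra and $H$ is a cocommutative Hopf algebra. Thus Sweedler indices in $H$ may be permuted freely, and the antipode $S$ is an involutive coalgebra map. Convolution is denoted by $*$, multiplication by $\mu$, and identity maps by $I$.

\subsection{Partial crossed products}

\begin{defi} \cite{CJ}
A linear map $\cdot:H\otimes A\to A$ is a \emph{partial action} if, for $h,l\in H$ and $a,b\in A$,
\begin{enumerate}
\item[(PA1)] $1\cdot a=a$;
\item[(PA2)] $h\cdot(ab)=(h_{(1)}\cdot a)(h_{(2)}\cdot b)$;
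\item[(PA3)] $h\cdot(l\cdot a)=(h_{(1)}\cdot 1)(h_{(2)}l\cdot a)$.
\end{enumerate}
A subalgebra $E\subseteq A$ is \emph{stable} if $H\cdot E\subseteq E$.
\end{defi}

A stable subalgebra contains all the elements $h\cdot 1$. By (PA2) and (PA3), the subalgebra $E(A)$ that these elements generate is stable. By (PA3) and (PA1),
\begin{equation}\label{cancel}
h_{(1)}\cdot(S(h_{(2)})\cdot a)=(h\cdot 1)a .
\end{equation}

\begin{defi} \cite{ABDP,BMT}
Let $e_2(h,l)=h\cdot(l\cdot 1)$, an idempotent of the convolution algebra $\Hom(H\otimes H,A)$. A \emph{partial $2$-cocycle} is a map $\omega$ in the ideal generated by $e_2$, having an inverse $\omega^{-1}$ in that ideal (so $\omega*\omega^{-1}=e_2$), such that
\begin{equation}\label{cocycle}
(h_{(1)}\cdot\omega(l_{(1)},m_{(1)}))\,\omega(h_{(2)},l_{(2)}m_{(2)})
=\omega(h_{(1)},l_{(1)})\,\omega(h_{(2)}l_{(2)},m).
\end{equation}
It is \emph{normalized} if $\omega(h,1)=\omega(1,h)=h\cdot 1$.
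\end{defi}

As usual, crossed products are formed with normalized cocycles. This is no restriction (see Appendix A). The \emph{partial crossed product} $\cross$ is the subspace of $A\otimes H$ spanned by the elements
\[
a\#h:=a(h_{(1)}\cdot 1)\otimes h_{(2)}=a(h_{(1)}\cdot 1)\#h_{(2)} .
\]
By \cite[Section 2]{ABDP}, it is an associative algebra with unit $1\#1$ and product
\begin{equation}\label{product}
(a\#h)(b\#l)=a(h_{(1)}\cdot b)\,\omega(h_{(2)},l_{(1)})\#h_{(3)}l_{(2)} .
\end{equation}
We identify $A$ with the subalgebra $A\#1$. Since $\omega$ is normalized,
\begin{equation}\label{bimodule}
b\,(a\#h)\,c=ba(h_{(1)}\cdot c)\#h_{(2)}=ba(h_{(1)}\cdot c)\otimes h_{(2)}
\qquad(a,b,c\in A).
\end{equation}

For a stable subalgebra $E$, the \emph{partial smash product} $\HH=\underline{E\#H}$ is the crossed product of $E$ with the trivial cocycle $e_2$. We write $[h]$ for the element $1\#h$ of $\HH$. Then $\HH$ is spanned by the elements $r[h]$ with $r\in E$, and $[h][l]=(h_{(1)}\cdot 1)[h_{(2)}l]$.

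\subsection{Cleft extensions by the partial smash product}

For an $E$-bimodule $M$, let $M\otimes^L\HH$ and $M\otimes^R\HH$ be the quotients of $M\otimes\HH$ defined by
\[
ry\otimes^L x=y\otimes^L rx,\qquad yr\otimes^R x=y\otimes^R xr
\qquad(r\in E,\ y\in M,\ x\in\HH).
\]
As $E$ is commutative, it still acts on both sides of each factor. The symbol $\otimes_E$ has its ordinary meaning, and the indices $i,j$ range over $\{L,R\}$.

\begin{thm}\label{algebroid} \cite[Theorem 3.5]{BV}
The algebra $\HH$ is a Hopf algebroid over $E$. Its source and target maps are all equal to the inclusion of $E$, and its left and right comultiplications and counits are
\[
\Delta_i(r[h])=r[h_{(1)}]\otimes^i[h_{(2)}],\qquad
\epsilon_L(r[h])=r(h\cdot 1),\qquad \epsilon_R(r[h])=S(h)\cdot r .
\]
\end{thm}

We now write out the definitions of \cite{BB} for this Hopf algebroid and for an algebra $B$ containing $E$. As in \cite{BMT}, both base algebras map into $B$ by the inclusion of $E$.

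\begin{defi}\label{comodule} \cite{BB}
The algebra $B$ is a \emph{right $\HH$-comodule algebra} if it carries linear maps $\rho_i:B\to B\otimes^i\HH$, written $\rho_i(y)=y_{[0]}\otimes^i y_{[1]}$, such that for $y,z\in B$ and $r,s\in E$,
\begin{enumerate}
\item[(C1)] $\rho_i(rys)=ry_{[0]}s\otimes^i y_{[1]}=y_{[0]}\otimes^i ry_{[1]}s$;
\item[(C2)] $(\rho_i\otimes^j I)\circ\rho_j=(I\otimes^i\Delta_j)\circ\rho_i$;
\item[(C3)] $\epsilon_L(y_{[1]})y_{[0]}=y$ when $i=L$, and $y_{[0]}\epsilon_R(y_{[1]})=y$ when $i=R$;
\item[(C4)] $\rho_i(1)=1\otimes^i 1$ and $\rho_i(yz)=\rho_i(y)\rho_i(z)$.
\end{enumerate}
Its \emph{coinvariants} are $B^{co\HH}=\{y\in B\mid\rho_R(y)=y\otimes^R 1\}$.
\end{defi}

Condition (C1) includes the Takeuchi condition, which makes the factorwise product in (C4) well defined. Conditions (C1)--(C3) involve only the $E$-bimodule structure of $B$. By the axioms of a Hopf algebroid, $\HH$ itself satisfies (C1)--(C4) with $\rho_i=\Delta_i$.

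\begin{defi}\label{cleft} \cite{BB}
The extension $B^{co\HH}\subseteq B$ is \emph{$\HH$-cleft} if $E\subseteq B^{co\HH}$ and there are linear maps $\gamma,\og:\HH\to B$ such that, for $x\in\HH$ and $r,s\in E$,
\begin{enumerate}
\item[(CL1)] $\gamma(rxs)=r\gamma(x)s$ and $\rho_i\circ\gamma=(\gamma\otimes^i I)\circ\Delta_i$;
\item[(CL2)] $\og(rxs)=s\,\og(x)\,r$;
\item[(CL3)] $\mu\circ(\gamma\otimes\og)\circ\Delta_R=\epsilon_L$ and $\mu\circ(\og\otimes\gamma)\circ\Delta_L=\epsilon_R$.
\end{enumerate}
\end{defi}

\section{A normal basis and a partial inverse}

Fix a stable subalgebra $E\subseteq A$ and a normalized partial $2$-cocycle $\omega$, and put $B=\cross$. As subspaces of $A\otimes H$ we have $\HH\subseteq B$. Let $\gamma:\HH\to B$ be this inclusion. It is $E$-bilinear, because $\omega$ does not occur in \eqref{bimodule}.

\begin{lemma}\label{basis}
The map $A\otimes_E\HH\to B$, $a\otimes_E x\mapsto a\gamma(x)$, is an isomorphism of $E$-bimodules, where $r(a\otimes_E x)s=a\otimes_E rxs$.
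\end{lemma}

\dem The map is well defined and $E$-bilinear, since $\gamma$ is $E$-bilinear and $A$ is commutative. It sends $a\otimes_E[h]$ to $a\#h$. The linear map $A\otimes H\to A\otimes_E\HH$, $a\otimes h\mapsto a\otimes_E[h]$, sends $a\#h$ back to $a(h_{(1)}\cdot 1)\otimes_E[h_{(2)}]=a\otimes_E[h]$. Its restriction to $B$ is therefore the inverse. \find

Define $u,p\in\Hom(H,B)$ by $u(h)=1\#h$ and $p(h)=h\cdot 1$. By \eqref{bimodule} and \eqref{cancel},
\begin{equation}\label{commute}
u(h_{(1)})(S(h_{(2)})\cdot a)=a(h_{(1)}\cdot 1)\#h_{(2)}=a\,u(h)\qquad(a\in A).
\end{equation}
For smash products this rule is familiar; see \cite{AB} or \cite[Section 2]{DJ}. Write $f^S=f\circ S$, and note that $f\mapsto f^S$ is an involutive automorphism of the convolution algebra $\Hom(H,B)$.

\begin{lemma}\label{inverse}
There is $v\in\Hom(H,B)$ such that
\[
u*v=p,\qquad v*u=p^S,\qquad v(h_{(1)})(h_{(2)}\cdot a)=a\,v(h)\quad(a\in A,\ h\in H).
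\]
\end{lemma}

\dem Put $\alpha(h)=\omega(h_{(1)},S(h_{(2)}))$ and $\beta(h)=\omega^{-1}(h_{(1)},S(h_{(2)}))$. Then $u*u^S=\alpha$ by \eqref{product}, and hence $u^S*u=\alpha^S$. Also $\alpha*\beta=\beta*\alpha=p$, by $\omega*\omega^{-1}=e_2$ and \eqref{cancel}. So the maps
\[
v=\beta^S*u^S,\qquad w=u^S*\beta
\]
satisfy $v*u=p^S$ and $u*w=p$. We have $p*u=u$ by the definition of $u$, and $u*p^S=u$ by \eqref{commute}. Composing these equalities with $S$ shows that $p^S*w=w$ and $v*p=v$. Therefore
\[
v=v*p=v*u*w=p^S*w=w ,
\]
which proves the first two claims. For the third, \eqref{commute} applied to $S(h)$ reads $u^S(h_{(1)})(h_{(2)}\cdot a)=a\,u^S(h)$. Now convolve on the left with $\beta^S$, whose values commute with $a$. \find

\section{The partial crossed product as a cleft extension}

\begin{thm}\label{main}
Let a cocommutative Hopf algebra $H$ act partially on a commutative algebra $A$. Let $\omega$ be a normalized partial $2$-cocycle and $E\subseteq A$ a stable subalgebra. Then $B=\cross$ is a right comodule algebra over $\HH=\underline{E\#H}$, its coinvariants are $B^{co\HH}=A$, and the extension $A\subseteq B$ is $\HH$-cleft.
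\end{thm}

\dem \emph{The coactions.} Identify $B$ with $A\otimes_E\HH$ by Lemma \ref{basis}. The map $\Delta_i$ is left $E$-linear for the action on the first factor, so we may define
\[
\rho_i=I\otimes_E\Delta_i:\ B\longrightarrow A\otimes_E(\HH\otimes^i\HH)=B\otimes^i\HH .
\]
Explicitly, $\rho_i(a\#h)=(a\#h_{(1)})\otimes^i[h_{(2)}]$. Applying $A\otimes_E-$ to the identities (C1)--(C3) for $\HH$ gives (C1)--(C3) for $B$. Since $\gamma(x)=1\otimes_E x$, condition (CL1) holds by construction. Moreover $\rho_i(a)=a\otimes^i 1$ for $a\in A$, so $\rho_i$ is unital and $E\subseteq A\subseteq B^{co\HH}$.

Fix $a,b\in A$ and put $c(h,l)=a(h_{(1)}\cdot b)\omega(h_{(2)},l)$. Since $[h][l]=(h_{(1)}\cdot 1)[h_{(2)}l]$, axiom (PA2) lets us write \eqref{product} as $(a\#h)(b\#l)=c(h_{(1)},l_{(1)})\otimes_E[h_{(2)}][l_{(2)}]$. As $\Delta_i$ is multiplicative,
\[
\rho_i\big((a\#h)(b\#l)\big)
=c(h_{(1)},l_{(1)})\otimes_E[h_{(2)}][l_{(2)}]\otimes^i[h_{(3)}][l_{(3)}]
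=\rho_i(a\#h)\,\rho_i(b\#l).
\]
This completes (C4).

\smallskip
\emph{The inverse of $\gamma$.} Take $v$ from Lemma \ref{inverse}, and let $\og$ be the restriction to $\HH$ of the linear map $E\otimes H\to B$, $r\otimes h\mapsto v(h)r$. By \eqref{bimodule} and Lemma \ref{inverse},
\[
\og(r[h]s)=v(h_{(1)})(h_{(2)}\cdot s)\,r=s\,v(h)\,r ,
\]
which gives (CL2). Evaluated on $r[h]$, the two identities of (CL3) follow from Lemma \ref{inverse} and \eqref{commute}:
\begin{align*}
r\,u(h_{(1)})v(h_{(2)})&=r(h\cdot 1),\\
v(h_{(1)})\,r\,u(h_{(2)})&=v(h_{(1)})u(h_{(2)})(S(h_{(3)})\cdot r)=S(h)\cdot r .
\end{align*}

\emph{The coinvariants.} By (CL2), the map $P:B\otimes^R\HH\to B$, $y\otimes^R x\mapsto y\,\og(x)$, is well defined. We have $P(\rho_R(a\#h))=a\,(u*v)(h)=a(h\cdot 1)$, so $P\circ\rho_R$ takes values in $A$. Also $\og(1)=(u*v)(1)=1$. Hence every coinvariant $y$ satisfies
\[
y=P(y\otimes^R 1)=P(\rho_R(y))\in A .
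\]
Thus $B^{co\HH}=A$, and the extension is $\HH$-cleft. \find

\begin{rmk}
The algebra $\widetilde A$ of \cite{BMT} is commutative, and $E(A)$ is identified there with the subalgebra of $\widetilde A$ generated by the elements $h\cdot 1$. Theorem \ref{main} for the pair $E(A)\subseteq\widetilde A$ is therefore \cite[Theorem 6.6]{BMT}. The words ``module algebra'' in that statement mean comodule algebra, as its proof shows.
\end{rmk}

\begin{rmk}
The arXiv text of \cite{BMT} prints the inverse of the cleaving map as $r[h]\mapsto r\,v(h)$, whereas (CL2) requires the order $v(h)\,r$. The two formulas agree on the elements $[h]$, the only ones on which the inverse is evaluated there.
\end{rmk}

\section{Conclusions and outlook}

\begin{itemize}
\item[-] The proof uses no comultiplication or antipode on the coefficient algebra. The theorem is thus independent of the construction of $\widetilde A$, and it applies directly to the original crossed product $\cross$.
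\item[-] Only $\rho_R$ is constructed in \cite{BMT}. The corrected version of \cite{BB}, which we have followed, also asks for a compatible coaction $\rho_L$. Extension of scalars supplies both at once.
\item[-] It is suggested in \cite{BMT} that partial cohomology should be a cohomology of Hopf algebroids. Analogues of Lemma \ref{basis} for tensor powers of $\HH$ may help in comparing the cochains. We do not pursue this here.
\end{itemize}

\section*{Appendix A. Two routine reductions}

Neither reduction is used in the proof of Theorem \ref{main}. Both are considered in \cite[Section 5]{BMT}, and we include arguments for completeness.

\medskip
\noindent\textbf{Arbitrary cocycles.} Let $\omega$ be any partial $2$-cocycle, and put $t=\omega(1,1)$, a unit of $A$. Set $h=l=1$ in \eqref{cocycle} and cancel one factor $\omega(1,-)$. Likewise, set $l=m=1$ and cancel one factor $\omega(-,1)$. This gives
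\[
\omega(1,m)=t\,(m\cdot 1),\qquad \omega(h,1)=h\cdot t .
\]
Hence $\omega'(h,l)=(h_{(1)}\cdot t^{-1})\,\omega(h_{(2)},l)$ is normalized. It has the inverse $(h_{(1)}\cdot t)\,\omega^{-1}(h_{(2)},l)$. It also satisfies \eqref{cocycle}: by (PA2) and (PA3), passing from $\omega$ to $\omega'$ convolves both sides with the same factor $(h_{(1)}\cdot t^{-1})(h_{(2)}l\cdot t^{-1})$. The cocycles $\omega$ and $\omega'$ differ by the coboundary of $h\mapsto t^{-1}(h\cdot 1)$.

By (PA2), the bijection $a\#h\mapsto ta\#h$ carries the product \eqref{product} for $\omega$ to the product for $\omega'$. So Theorem \ref{main} holds for $\omega$ too, with $A$ embedded by $a\mapsto t^{-1}a\#1$.

\medskip
\noindent\textbf{Partially cleft extensions.} By \cite[Theorem 5.1]{ABDP}, a partially cleft $H$-extension $A\subseteq B$ is isomorphic to the crossed product extension given by a symmetric twisted partial action. Such an action satisfies (PA1), (PA2) and the case $a=1$ of (PA3). It comes with a map $\omega$, invertible in the ideal generated by $e_2$, that satisfies \eqref{cocycle} and
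\[
(h_{(1)}\cdot(l_{(1)}\cdot a))\,\omega(h_{(2)},l_{(2)})=\omega(h_{(1)},l_{(1)})(h_{(2)}l_{(2)}\cdot a).
\]
When $A$ is commutative and $H$ is cocommutative, convolution with $\omega^{-1}$ yields
\[
h\cdot(l\cdot a)=e_2(h_{(1)},l_{(1)})(h_{(2)}l_{(2)}\cdot a)=(h_{(1)}\cdot 1)(h_{(2)}l\cdot a),
\]
which is (PA3). By Theorem \ref{main}, every partially cleft extension of a commutative algebra $A$ by a cocommutative Hopf algebra $H$ is therefore $\underline{E(A)\#H}$-cleft.

\end{document}
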